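\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\PC}{\mathsf{P}_{\mathcal{C}}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}

\title[Pressureless Gas Dynamics and Fermat's Rule]{Global Existence
for 1D Pressureless Gas Dynamics by Fermat's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
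Projecting free transport onto the cone of nondecreasing maps yields a
weak solution of the one-dimensional pressureless gas dynamics
equations. Cavalletti, Sedjro, and Westdickenberg derived this theorem
of Natile and Savar\'e from Haraux's theory of metric projections and
an analysis of the level sets of monotone maps. We replace each of
these two ingredients by one application of Fermat's rule for functions
of a real variable. The argument works for every reference measure and
also covers the Euler-Poisson system.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}\label{S:intro}

A gas without pressure on the real line, with mass distribution
$\varrho$ and velocity $v$, obeys the conservation laws
\begin{equation}\label{E:gas}
  \left.\begin{aligned}
    \partial_t\varrho+\partial_x(\varrho v)&=0\\
    \partial_t(\varrho v)+\partial_x(\varrho v^2)&=0
  \end{aligned}\right\}
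  \quad\text{in $[0,\infty)\times\R$.}
\end{equation}
In Zeldovich's model of adhesion \cite{Zeldovich}, colliding particles
merge, so $\varrho$ has to be treated as a measure. We prescribe an
initial mass $\bar\varrho$ in the set $\PP_2(\R)$ of Borel probability
measures with finite second moment, and an initial velocity
$\bar v\in\LL^2(\R,\bar\varrho)$.

Global solutions have been obtained from a variational principle
\cite{ERS}, from a scalar conservation law \cite{BG}, from convex hulls
\cite{Moutsinga}, and from compactness of particle trajectories
\cite{Hynd}, under various assumptions on the data. For the data above,
Natile and Savar\'e \cite{NS} showed by particle approximation that the
sticky particle evolution is
\begin{equation}\label{E:formula}
  \varrho_t=X_t\#\mu,
  \qquad
  X_t=\PC(\bar X+t\bar V),
\end{equation}
a formula that they trace back to Shnirelman. Here $\mu$ is a reference
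measure (Lebesgue measure on $(0,1)$ in \cite{NS}), $\#$ is the
push-forward, $\PC$ is the metric projection onto the cone $\K$ of
nondecreasing maps in $\LL^2(\R,\mu)$, and $\bar X,\bar V$ are the
initial position and velocity in Lagrangian coordinates. What links
\eqref{E:formula} to \eqref{E:gas} is the identity
\begin{equation}\label{E:flow}
  \dot X_t=\Q_{X_t}\bar V,
\end{equation}
where $\Q_X$ is the orthogonal projection onto the functions of $X$,
that is, the conditional expectation given $X$. The observation that
\eqref{E:flow} leads to a weak solution goes back to Dermoune
\cite{Dermoune}.

The work closest to ours is that of Cavalletti, Sedjro, and
Westdickenberg \cite{CSW}, who deduced \eqref{E:flow} from
\eqref{E:formula} without particles; see \cite{PW} for an extension.
Their proof has two parts. First, $\bar V-\dot X_t$ is orthogonal to
the functions of $X_t$. This rests on Haraux's description
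\cite{Haraux}, in terms of tangent cones, of the weak limits of
difference quotients of a metric projection. Second, $\dot X_t$ is
itself a function of $X_t$. For this they show that $X_t$ has at most
countably many nontrivial level sets, prove that $\dot X_t$ is constant
on each of them, and invert $X_t$ elsewhere. A concise version of the
second part, again by level sets and a Borel inverse, is given by Cao,
Huang, and Tang \cite[Section~2]{CHT}.

In this paper, we obtain both parts from Fermat's rule: the derivative
of a real function vanishes at an interior extremum. The pairing of an
element of $\K$ with an element of the polar cone has a sign. We fix one
factor and let the other move in time, in such a way that the pairing is
zero at time $t$. Moving the polar factor gives the first part, and
moving the monotone factor gives the second. Tangent cones, weak limits,
level sets, and inverse maps are no longer needed.

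Three ideas are taken from \cite{CSW}: the competitors
$X_t\pm\varphi\circ X_t$, the use of two-sided differentiability in
time, and the computation leading from \eqref{E:flow} to the weak
formulation. Lemma~\ref{L:sign} is a case of Chebyshev's covariance
inequality in conditional form, which Hynd and Kim \cite[Section~2]{HK}
prove through level sets and apply to uniqueness. The case we need
follows from a comparison of signs.


\section{The Derivative of the Metric Projection}\label{S:derivative}

Fix a Borel probability measure $\mu$ on $\R$, possibly with atoms, and
write $\langle\cdot,\cdot\rangle$ for the inner product of
$\LL^2(\R,\mu)$. Let
\[
  \K:=\big\{X\in\LL^2(\R,\mu)\colon
  \text{$X$ is nondecreasing on a set of full $\mu$-measure}\big\}.
\]
This is a convex cone. It is closed because a convergent sequence in
$\LL^2(\R,\mu)$ has a subsequence that converges $\mu$-a.e. As for any
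closed convex cone in a Hilbert space, the nearest point map $\PC$ is
$1$-Lipschitz, and $X=\PC(Y)$ satisfies
\begin{equation}\label{E:cone}
  \langle Y-X,X\rangle=0,
  \qquad
  \langle Y-X,Z\rangle\leq0\quad\text{for all $Z\in\K$;}
\end{equation}
see \cite{Zarantonello}. For $X\in\LL^2(\R,\mu)$ we put
\[
  \HH_X:=\big\{w\circ X\colon w\in\LL^2(\R,X\#\mu)\big\}.
\]
Since $w\mapsto w\circ X$ is a linear isometry, $\HH_X$ is a closed
subspace of $\LL^2(\R,\mu)$, in which the maps $\varphi\circ X$ with
$\varphi\in\DD(\R)$ (smooth, compactly supported) are dense. It
contains $X$ and the constants. Let $\Q_X$ be the orthogonal projection
onto $\HH_X$.

\begin{theorem}\label{T:derivative}
Let $s\mapsto Y_s$ be a curve from $\R$ to $\LL^2(\R,\mu)$ and let
$X_s:=\PC(Y_s)$. At every time $t$ at which both curves are
differentiable,
\[
  \dot X_t=\Q_{X_t}\dot Y_t.
\]
\end{theorem}

\begin{remark}
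In \cite{CSW} the cone is defined by requiring the support of
$\gamma:=(\id,X)\#\mu$ to be a monotone set: any two of its points
satisfy $(m-m')(x-x')\geq0$. The definitions agree. If $\spt\gamma$ is
monotone, then $X$ is nondecreasing on
$\{m\colon(m,X(m))\in\spt\gamma\}$, which has full measure. If $X$ is
nondecreasing on a set of full measure, then the closure of its graph
over that set is monotone and carries $\gamma$, so it contains
$\spt\gamma$.
\end{remark}

The proof uses one inequality besides \eqref{E:cone}.

\begin{lemma}\label{L:sign}
Let $\chi$ be the indicator function of a half-line $(a,\infty)$. Then
\[
  \langle Z,\chi-\Q_X\chi\rangle\geq0
  \quad\text{for all $X,Z\in\K$.}
\]
\end{lemma}

\begin{proof}
If $\chi$ is $\mu$-a.e.\ constant, then $\Q_X\chi=\chi$. Otherwise both
$(-\infty,a]$ and $(a,\infty)$ have positive measure, so there is
$c\in\R$ with $Z\leq c$ a.e.\ on the first set and $Z\geq c$ a.e.\ on
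the second. We have $0\leq\Q_X\chi\leq1$, because truncating $\Q_X\chi$
to $[0,1]$ keeps it in $\HH_X$ and does not increase its distance from
$\chi$. Hence $(Z-c)(\chi-\Q_X\chi)\geq0$ a.e. Now integrate and use
that $\chi-\Q_X\chi$ is orthogonal to the constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:derivative}]
Write $\Q:=\Q_{X_t}$. We show that $\Q\dot Y_t=\Q\dot X_t=\dot X_t$.
\medskip

\textbf{Step~1.} Let $\varphi\in\DD(\R)$ with $|\varphi'|\leq1$. Then
$\id\pm\varphi$ is nondecreasing, so $X_t\pm\varphi\circ X_t\in\K$. By
\eqref{E:cone}, the two functions
\[
  g_\pm(s):=\langle Y_s-X_s,\,X_t\pm\varphi\circ X_t\rangle
\]
are nonpositive, and their sum is zero at $s=t$. Thus each has a
maximum at $t$, and
\[
  0=g_+'(t)-g_-'(t)=2\langle\dot Y_t-\dot X_t,\,\varphi\circ X_t\rangle.
\]
By scaling and density, $\dot Y_t-\dot X_t$ is orthogonal to
$\HH_{X_t}$. That is, $\Q\dot Y_t=\Q\dot X_t$.
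\medskip

\textbf{Step~2.} Let $\chi$ be the indicator function of $(a,\infty)$.
The function
\[
  g(s):=\langle X_s,\chi-\Q\chi\rangle
\]
is nonnegative by Lemma~\ref{L:sign}, and $g(t)=0$ since
$X_t\in\HH_{X_t}$. Thus it has a minimum at $t$, and since $\Q$ is
self-adjoint,
\[
  0=g'(t)=\langle\dot X_t,\chi-\Q\chi\rangle
   =\int_{(a,\infty)}\big(\dot X_t-\Q\dot X_t\big)\,d\mu.
\]
A finite signed Borel measure that vanishes on every half-line
$(a,\infty)$ is zero. Therefore $\Q\dot X_t=\dot X_t$.
\end{proof}


\section{Weak Solutions}\label{S:solutions}

We call $(\varrho_t,v_t)$ a weak solution of \eqref{E:gas} with initial
data $(\bar\varrho,\bar v)$ if
\begin{equation}\label{E:weak}
  -\int_\R\zeta(0,\cdot)\,\bar v^{\,k}\,d\bar\varrho
  =\int_0^\infty\!\!\int_\R
    \big(\partial_t\zeta+v_t\,\partial_x\zeta\big)\,v_t^k\,d\varrho_t\,dt
\end{equation}
for all $\zeta\in\DD([0,\infty)\times\R)$, both for $k=0$ (mass) and for
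$k=1$ (momentum). The following is Theorem~3.3 of \cite{CSW}.

\begin{theorem}[Global Existence]\label{T:main}
Let $\bar\varrho\in\PP_2(\R)$ and $\bar v\in\LL^2(\R,\bar\varrho)$. Let
$\mu\in\PP_2(\R)$ and $\bar X\in\K$ satisfy $\bar X\#\mu=\bar\varrho$,
and define
\[
  \bar V:=\bar v\circ\bar X,
  \qquad
  X_t:=\PC(\bar X+t\bar V),
  \qquad
  \varrho_t:=X_t\#\mu
  \qquad\text{for $t\in\R$.}
\]
Then for a.e.\ $t\in\R$ the derivative $\dot X_t$ exists strongly in
$\LL^2(\R,\mu)$ and equals $v_t\circ X_t$ for some
$v_t\in\LL^2(\R,\varrho_t)$. Moreover, $(\varrho_t,v_t)$ is a weak
solution of \eqref{E:gas} with initial data $(\bar\varrho,\bar v)$.
\end{theorem}

One can always take $\mu=\bar\varrho$ and $\bar X=\id$, so the theorem
provides a solution for all such initial data.

\begin{proof}
Define $v_t\in\LL^2(\R,\varrho_t)$ by $v_t\circ X_t=\Q_{X_t}\bar V$. The
curve $t\mapsto X_t$ is Lipschitz because $\PC$ is, and a Lipschitz
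curve in a Hilbert space is strongly differentiable almost everywhere;
see \cite[Appendix]{Brezis}. Theorem~\ref{T:derivative} with
$Y_t=\bar X+t\bar V$ gives $\dot X_t=v_t\circ X_t$ whenever the
derivative exists.

Let $\zeta\in\DD([0,\infty)\times\R)$. The curve
$t\mapsto\zeta(t,X_t)$ is Lipschitz in $\LL^2(\R,\mu)$, starts at
$\zeta(0,\bar X)$, and vanishes for large $t$. If $t>0$ and $\dot X_t$
exists, then its derivative is
\[
  D_t:=\partial_t\zeta(t,X_t)+(v_t\circ X_t)\,\partial_x\zeta(t,X_t).
\]
Indeed, replacing $X_{t+h}$ by $X_t+h\dot X_t$ changes
$\zeta(t+h,X_{t+h})$ by $o(h)$ in norm, after which the difference
quotients converge pointwise and are dominated by a multiple of
$1+|\dot X_t|$. Since $D_t\in\HH_{X_t}$, we obtain for every
$W\in\LL^2(\R,\mu)$ that
\[
  -\langle\zeta(0,\bar X),W\rangle
  =\int_0^\infty\langle D_t,W\rangle\,dt
  =\int_0^\infty\langle D_t,\Q_{X_t}W\rangle\,dt.
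\]
For $W=1$ we have $\Q_{X_t}W=1$, and for $W=\bar V$ we have
$\Q_{X_t}W=v_t\circ X_t$. By the definition of the push-forward, these
two choices give \eqref{E:weak} for $k=0$ and $k=1$.
\end{proof}

\begin{remark}
The velocity can be chosen jointly Borel in $(t,x)$. The measures
$\varrho_t=X_t\#\mu$ and $v_t\varrho_t=X_t\#(\bar V\mu)$ are narrowly
continuous in $t$, so it suffices to take a Borel density of
$(v_t\varrho_t)(dx)\,dt$ with respect to $\varrho_t(dx)\,dt$.
\end{remark}


\section{Poisson Force}\label{S:force}

Theorem~\ref{T:derivative} does not require $Y_t$ to be affine in $t$,
so it also applies to the Euler-Poisson system
\begin{equation}\label{E:poisson}
  \left.\begin{aligned}
    \partial_t\varrho+\partial_x(\varrho v)&=0\\
    \partial_t(\varrho v)+\partial_x(\varrho v^2)&=f_\varrho\,\varrho
  \end{aligned}\right\}
  \quad\text{with}\quad
  f_\varrho(x):=\frac\lambda2\int_\R\sign(y-x)\,\varrho(dy),
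\end{equation}
where $\lambda\in\R$ and $\sign(0):=0$. In the weak formulation, the
term $\int_0^\infty\!\int_\R\zeta f_{\varrho_t}\,d\varrho_t\,dt$ is
added to the right-hand side of \eqref{E:weak} for $k=1$.

The projection formula for the attractive case $\lambda>0$ is due to
Brenier, Gangbo, Savar\'e, and Westdickenberg \cite{BGSW}. If
$\lambda=1$ and $\mu$ is Lebesgue measure on $[0,1]$, then
$f_\mu(m)=\frac12-m$ there, and the next result is Theorem~4.2 of
\cite{CSW}.

\begin{theorem}[Global Existence with Poisson Force]
Theorem~\ref{T:main} remains true with \eqref{E:poisson} in place of
\eqref{E:gas} if we define
\[
  X_t:=\PC\big(\bar X+t\bar V+\tfrac12t^2f_\mu\big).
\]
\end{theorem}

\begin{proof}
We first check that $\Q_Xf_\mu=f_\varrho\circ X$ for $X\in\K$ and
$\varrho=X\#\mu$. On a set where $X$ is nondecreasing,
$\sign(X(n)-X(m))=\sign(n-m)$ unless $X(n)=X(m)$. For every
$w\in\LL^2(\R,\varrho)$ it follows that
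\[
  \langle f_\mu-f_\varrho\circ X,w\circ X\rangle
  =\frac\lambda2\iint_{\{X(n)=X(m)\}}
    \sign(n-m)\,w(X(m))\,\mu(dn)\,\mu(dm).
\]
Exchanging $m$ and $n$ reverses the sign of this integral, so it is
zero.

The curve $t\mapsto X_t$ is locally Lipschitz. Define $v_t$ by
$v_t\circ X_t=\Q_{X_t}(\bar V+tf_\mu)$. Then $\dot X_t=v_t\circ X_t$ for
a.e.\ $t$ by Theorem~\ref{T:derivative}, and the mass equation follows
as before. With $D_t$ as in the proof of Theorem~\ref{T:main}, both
$D_t$ and $\zeta(t,X_t)$ lie in $\HH_{X_t}$. Hence
\[
  \frac{d}{dt}\big\langle\zeta(t,X_t),\bar V+tf_\mu\big\rangle
  =\langle D_t,v_t\circ X_t\rangle
   +\big\langle\zeta(t,X_t),f_{\varrho_t}\circ X_t\big\rangle
\]
for a.e.\ $t>0$. Integration over $(0,\infty)$ gives the momentum
equation.
\end{proof}


\end{document}
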